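# A direct diagonal proof of Bergman's theorem on infinite products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman proved that if a countable inverse limit of finitely generated left $R$-modules and surjections maps onto a free module of countably infinite rank, then $R$ has the descending chain condition on finitely generated right ideals. We prove this in two short steps, without Baire category, Chase's lemma, or the recursive construction behind either. The first step also answers a question of Bergman on direct summands. We add short, self-contained proofs of his generalizations of Chase's lemma and of his theorem on powers of symmetric groups.

## 1. Introduction

Let $R$ be a ring with unit; modules are left $R$-modules. Let $F=\bigoplus_\omega R\subseteq R^\omega$, with standard basis $e_0,e_1,\dots$.

The two statements in the title of Bergman's paper [2] are that $F$ does not map onto $R^\omega$, and that $R^\omega$ does not map onto $F$. His main theorem restricts how each can fail. We state it in his full generality. All numbering refers to the August 2005 arXiv version of [2].

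**Theorem 1** (Bergman [2, Theorem 3 and Corollary 11]).

**(a)** *For every module $L$, if $L^\omega$ is countably generated, then it is finitely generated.*

**(b)** *Let $M$ be the inverse limit of a system $\cdots\to M_2\to M_1\to M_0$ of finitely generated modules and surjective homomorphisms, for example $M=R^\omega$. If there is a surjective homomorphism $f:M\to F$, then $R$ has the descending chain condition on finitely generated right ideals; that is, $R$ is left perfect.*

Part (a) already has a three-line diagonal proof. The work lies in (b).

### Previous proofs

I know of two routes to (b).

1. **Baire category.** Bergman shows that $M$ remains complete in a finer topology defined by a chain of right ideals (Lemma 8). He applies the Baire category theorem (Lemma 7) to a recursively chosen topology of this kind. This gives a stabilization theorem (Theorem 9), which he specializes twice (Corollaries 10 and 11).

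2. **Chase's lemma.** The shorter route uses Chase's lemma on maps from a product to a direct sum [4], [5, Theorem 1.2]. Bergman notes that Chase's argument adapts to inverse limits. Modern treatments are those of Huisgen-Zimmermann [8, Lemma 11] and Krause [9, §2]. In the latter, the proof builds three sequences by a simultaneous recursion subject to four conditions. The chain condition must then be deduced from the lemma.

Recently Herzog, Paolini and Shelah [7] obtained related chain conditions for Polish modules, using descriptive set theory and model theory. Their rings are countable, so their results do not cover (b).

### What is new

The contribution is the proof of (b) in §2. Its point is that the hypotheses directly supply a sequence $x_n\to0$ in $M$ whose images $f(x_n)$ form a unitriangular matrix. The $x_n$ are chosen independently of one another, before any ideal is mentioned. Given a chain of ideals and *any* elements $a_n\in I_n\setminus I_{n+1}$, every coordinate of $f(\sum a_nx_n)$ is then nonzero.

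The closing computation, which absorbs the tail of a sum into a finitely generated right ideal, is Chase's idea. What we remove is the recursion, the passage to subsequences, the auxiliary topology and the intermediate stabilization theorem. Part (b) thus becomes a one-step diagonal argument, like (a).

Section 2 proves Theorem 1 completely and uses no outside result. The remaining sections are supplements:

- §3 answers Question 12 of [2].
- §4 proves Bergman's more general stabilization results (Theorems 9 and 14) by a single short argument.
- §5 proves his theorem on symmetric groups (Theorem 21(ii)) without the two external results used in [2].

## 2. Proof of Theorem 1

### Part (b)

Put $F_n=Re_0+\dots+Re_{n-1}$. Let $N_k$ be the kernel of the projection $M\to M_k$, which is surjective. By adding a zero term to the system, we may assume $N_0=M$.

Write $x_n\to0$ if each $N_k$ contains all but finitely many $x_n$. In that case $\sum r_nx_n$ is a well-defined element of $M$ for every $(r_n)\in R^\omega$, because the sum is finite in each $M_k$.

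**Step 1. There is a homomorphism $h:R^\omega\to F$ with $h(e_n)\in e_n+F_n$ for all $n$.**

For each $k$, the module $F/f(N_k)$ is a quotient of $M_k$, so it is finitely generated. Hence

$$f(N_k)+F_n=F \tag{1}$$

for all sufficiently large $n$. For $k=0$ this holds for every $n$.

Let $k(n)$ be the largest $k\le n$ satisfying (1); then $k(n)\to\infty$. Choose $x_n\in N_{k(n)}$ with $f(x_n)\in e_n+F_n$. Then $x_n\to0$, and we take

$$h(r_0,r_1,\dots)=f\Big(\sum_n r_nx_n\Big).$$

**Step 2. The diagonal argument.**

Suppose $I_0\supsetneq I_1\supsetneq\cdots$ are finitely generated right ideals. Choose $a_n\in I_n\setminus I_{n+1}$ and put $a=(a_0,a_1,\dots)\in R^\omega$.

Fix $n$ and write $I_{n+1}=s_1R+\dots+s_pR$. Every $a_m$ with $m>n$ lies in $I_{n+1}$, so there are $t_1,\dots,t_p\in R^\omega$ with

$$a=\sum_{m<n}a_me_m\;+\;a_ne_n\;+\;\sum_{i=1}^p s_it_i .$$

Apply $h$ and take the $n$th coordinate. The three terms contribute $0$, $a_n$, and an element of $I_{n+1}$, respectively. Since $a_n\notin I_{n+1}$, the $n$th coordinate of $h(a)$ is nonzero.

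This holds for every $n$, contradicting $h(a)\in F$. ∎

### Part (a)

This is Bergman's own argument, included for completeness.

Put $P=L^\omega$, so that $P^\omega\cong P$. Suppose $P$ is countably but not finitely generated, and let $y_0,y_1,\dots$ generate $P^\omega$. For each $n$, choose $z(n)\in P$ outside the span of $y_0(n),\dots,y_n(n)$. Then $z\in P^\omega$ is outside the span of $y_0,\dots,y_n$ for every $n$, a contradiction. ∎

For $R=L=\mathbb F_2$, part (a) is the uncountability of $2^\omega$, so one should not expect anything shorter than this version of Cantor's argument.

## 3. Bergman's question on direct summands

Question 12 of [2] asks: if $F$ has some embedding as a direct summand of $R^\omega$, is the canonical copy of $F$ a direct summand? Step 1 shows that it is.

**Corollary 2.** *The following are equivalent.*

1. *Some module $M$ as in Theorem 1(b) maps onto $F$.*
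2. *$R^\omega$ maps onto $F$.*
3. *$F$ is isomorphic to a direct summand of $R^\omega$.*
4. *The canonical inclusion $F\subseteq R^\omega$ splits.*

*Proof.* The implications $4\Rightarrow3\Rightarrow2\Rightarrow1$ are immediate. Assume 1 and take $h$ from Step 1. It preserves each $F_n$ and induces the identity on each $F_{n+1}/F_n$. So it is bijective on each $F_n$, and therefore on $F$. The map $(h|_F)^{-1}\circ h$ is a retraction of $R^\omega$ onto $F$. ∎

The implication $3\Rightarrow4$ can also be extracted from the theory of $\Sigma$-pure-injective modules and the functorial form of Chase's lemma [8]. The proof above needs neither.

Lenzing [10, Proposition 2] showed that condition 4 makes $R$ semiprimary, with the ascending chain condition on left annihilators. By Corollary 2, these conclusions hold under the hypothesis of Theorem 1(b).

## 4. The stabilization theorems

Bergman's Theorems 9 and 14 are no longer needed for Theorem 1, but they do not require the $M_k$ to be finitely generated. The following statement contains both. Its proof is the nested-coset argument underlying Baire's theorem, combined with Chase's treatment of tails. Unlike Chase's proof, it does not track the supports of previously chosen elements.

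Let $M=\varprojlim M_k$ for any inverse sequence of modules, and let $N_k=\ker(M\to M_k)$. Let $\mathcal F$ be a nonempty, downward directed set of finitely generated right ideals. Consider the family of additive subgroups

$$\mathcal G=\{IN_k: I\in\mathcal F,\ k\in\omega\}.$$

**Theorem 3.** *Let $(B_\alpha)_{\alpha\in J}$ be additive subgroups of $M$ such that each element of $M$ lies in $B_\alpha$ for all but finitely many $\alpha$. Then there is $G\in\mathcal G$ such that, for all but finitely many $\alpha$,*

$$G\subseteq H+B_\alpha\quad\text{for every }H\in\mathcal G. \tag{2}$$

*Proof.* Suppose not. A failure of the inclusion in (2) persists when $H$ is made smaller. So we can choose distinct indices $\alpha_n$ and groups $G_n=I_nN_{k_n}\in\mathcal G$, with $I_0\supseteq I_1\supseteq\cdots$ and $k_0<k_1<\cdots$, such that

$$G_n\not\subseteq D_n:=G_{n+1}+B_{\alpha_n}.$$

The subgroup $D_n$ then contains no coset of $G_n$. Hence we can successively choose $x_n\in G_n$ with $x_0+\dots+x_n\notin D_n$. As $x_n\to0$, we may put $x=\sum x_n$.

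Fix $n$, and let $s_1,\dots,s_p$ generate $I_{n+1}$. For $m>n$, write $x_m=\sum_i s_iy_{im}$ with $y_{im}\in N_{k_m}$. Then

$$\sum_{m>n}x_m=\sum_i s_i\sum_{m>n}y_{im}\in G_{n+1}\subseteq D_n .$$

Thus $x\notin D_n$. So $x\notin B_{\alpha_n}$ for every $n$, a contradiction. ∎

Write $G=I^*N_{k^*}$. Bergman's results follow by choosing the $B_\alpha$.

- **[2, Theorem 9].** Let $B_0\subseteq B_1\subseteq\cdots$ be submodules with union $M$. For large $j$, (2) says that the image of $G$ in $M/B_j$ is least among the images of the groups $IN_k$.

- **[2, Corollary 10].** If also each $M/N_k$ is finitely generated, then $M=N_{k^*}+B_j$ for large $j$. The least image is therefore $I^*(M/B_j)$, which is also least among the groups $I(M/B_j)$, $I\in\mathcal F$.

- **[2, Theorem 14].** Let $f:M\to\bigoplus_{\alpha\in J}C_\alpha$ be a homomorphism with components $f_\alpha$, and take $B_\alpha=\ker f_\alpha$. Then (2) gives $I^*f_\alpha(N_{k^*})\subseteq\bigcap_{I\in\mathcal F}IC_\alpha$ for all but finitely many $\alpha$.

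**Remark.** In the August 2005 version of [2], the statements of Theorems 9 and 14 omit the words "finitely generated" for the ideals in $\mathcal F$. The proofs and the surrounding discussion assume them, and they are necessary.

To see this, let $R=K\oplus V$, where $K$ is a field, $V$ is an infinite-dimensional $K$-space, and $V^2=0$. Choose a $K$-linear retraction $p:K^\omega\to\bigoplus_\omega K$. Extend $1\otimes p$ from $V\otimes_KK^\omega\subseteq V^\omega$ to a $K$-linear map $q:V^\omega\to\bigoplus_\omega V$. Then $f=p\oplus q$ is an $R$-linear retraction of $M=R^\omega=\varprojlim R^k$ onto $F$.

Let $\mathcal F$ be an infinite strictly descending sequence of subspaces of $V$; these are ideals of $R$. For $I\in\mathcal F$ and $n\ge k$ we have $If_n(N_k)=I$. So the conclusion of Theorem 14 fails for $f$, and that of Theorem 9 fails for $B_j=f^{-1}(F_j)$.

## 5. Powers of symmetric groups

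**Theorem 4** (Bergman [2, Theorem 21(ii)]). *Let $\kappa$ be an infinite cardinal, let $|\Omega|\ge\kappa$, and let $S=\operatorname{Sym}(\Omega)$. Then $S^\kappa$ is generated by its diagonal subgroup $\Delta(S)$ and one further element.*

Bergman's proof uses Ore's theorem [11] that every permutation of an infinite set is a commutator, and a factorization lemma from [3]. The proof below uses neither. As in [2] and in Galvin [6], it stores a family of permutations in a single permutation. It recovers them by the classical infinite-repetition trick (compare Anderson [1]).

*Proof.* Maps act on the left. For $Y\subseteq\Omega$, let $S_Y$ be the group of permutations fixing every point outside $Y$. Call $Y$ a *moiety* if $|Y|=|\Omega\setminus Y|=|\Omega|$.

Form $T$ from $\kappa\times\mathbb Z$ by identifying all the points $(i,0)$ to one point $o$. Thus $T$ consists of $\kappa$ lines through a common origin. Identify $\Omega$ with $\Sigma\times T$, where $|\Sigma|=|\Omega|$. Let $g_i$ shift the $i$th line,

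$$g_i(\sigma,(i,n))=(\sigma,(i,n+1))\qquad(n\in\mathbb Z),$$

and fix all other points. Let $\Gamma\le S^\kappa$ be generated by $\Delta(S)$ and $g=(g_i)_{i\in\kappa}$.

Given $(u_i)\in\operatorname{Sym}(\Sigma)^\kappa$, let $y\in S$ act as $u_j$ on $\Sigma\times\{(j,n)\}$ for all $j\in\kappa$ and $n\ge1$, and trivially elsewhere. Put $X=\Sigma\times\{o\}$. Then $g_i^{-1}yg_i$ acts as $u_i$ on $X$ and agrees with $y$ outside $X$. So the $i$th coordinate of

$$g^{-1}\Delta(y)\,g\,\Delta(y)^{-1}$$

acts as $u_i$ on $X$ and trivially elsewhere. Hence $\Gamma\supseteq(S_X)^\kappa$. Since $X$ is a moiety, conjugation by $\Delta(S)$ gives $\Gamma\supseteq(S_Y)^\kappa$ for every moiety $Y$.

Now partition $\Omega$ into three sets $A,B,C$ of cardinality $|\Omega|$. Every two-element subset lies in one of the moieties $A\cup B$, $B\cup C$, $C\cup A$. Sorting its disjoint transpositions accordingly shows that every permutation of order at most 2 lies in

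$$W=S_{A\cup B}\,S_{B\cup C}\,S_{C\cup A}.$$

As is well known, every permutation is a product of two permutations of order at most 2. Indeed, on each cycle, identified with $\mathbb Z$ or $\mathbb Z/m$, the map $n\mapsto n+1$ is $n\mapsto-n$ followed by $n\mapsto1-n$. Thus $S=WW$. Factoring each coordinate in this way gives $S^\kappa=W^\kappa W^\kappa\subseteq\Gamma$. ∎
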